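\documentclass[centertags]{amsart}
\usepackage{amssymb}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\injrad}{\operatorname{injrad}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\til}{\widetilde}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\inner}[1]{\left\langle #1 \right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title[A Short Proof of Smooth Volume Rigidity]{A Short Proof of Smooth Volume Rigidity for Negatively Curved Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

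\begin{abstract}
We give a short proof of Connell's theorem that a map of nonzero degree onto a closed negatively curved manifold is homotopic to a smooth cover once the volume, or the entropy-volume, of its domain is close enough to its lower bound. We build the natural map from a $1$-Lipschitz $C^{1,1}$ substitute for the distance function, and then follow a single singular value along geodesics. The proof needs no derivatives of curvature, no Ricci flow and no limit spaces. It also covers dimension four, and it gives an explicit gap which is independent of the degree and of the simplicial volume of the target.
\end{abstract}

\maketitle

\section{Introduction}

Can volume detect the smooth structure of a negatively curved manifold? The homeomorphism type cannot: Farrell and Jones \cite{FJ} found closed hyperbolic manifolds carrying exotic smooth structures, and these can even be given metrics of curvature arbitrarily close to $-1$. Connell \cite{Con} gave a positive answer in dimensions $n>4$, in the form of a gap theorem. The purpose of this paper is to prove his theorem, and the two more general ones from which he derives it, by a short and elementary argument.

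Manifolds are connected and, until Remark \ref{rem:orient}, oriented. We write $\omega_n$ for the volume of the Euclidean unit ball. For $\rho\geq1$ and $0<\delta\leq1$ put
\begin{equation}\label{eq:const}
r(n,\rho,\delta)=\frac{\delta}{800\,(2n\rho)^{3n+1}},\qquad
C(n,\rho,\delta)=\frac{\omega_n}{4}\left(\frac{r(n,\rho,\delta)}{2}\right)^n.
\end{equation}

\begin{theorem}[Volume Gap]\label{thm:vol}
Let $(M,g)$ and $(N,g_o)$ be closed Riemannian manifolds of dimension $n\geq4$ with sectional curvatures $K_g\geq-1$ and $-\rho^2\leq K_{g_o}\leq-1$, and let $\delta=\min\{1,\injrad(g)\}$. Every continuous map $f:M\to N$ with
$$\vol_g(M)\leq\abs{\deg f}\vol_{g_o}(N)+C(n,\rho,\delta)$$
is homotopic to a smooth covering map with $\abs{\deg f}$ sheets.
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item In \cite{Con} the constant depends in addition on $\abs{\deg f}$ times the simplicial volume of $N$, or else on the derivative of the curvature tensor of $g_o$.

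\item The inequality $\vol_g(M)\geq\abs{\deg f}\vol_{g_o}(N)$ and its equality case are due to Besson, Courtois and Gallot \cite{BCG95,BCG99}. Bessi\`eres \cite{Bes} proved the corresponding rigidity of the minimal volume for hyperbolic targets.

\item For hyperbolic $N$, Bessi\`eres, Besson, Courtois and Gallot \cite{BBCG} obtained a gap depending on the diameter of $N$, assuming only a lower Ricci bound on $M$. A related result for RCD spaces is in \cite{CDNPSW}, and Song \cite{So2} proved a stability theorem for the entropy with no curvature bound. These works allow much more general domains. Their proofs pass to limit spaces, through Cheeger--Colding theory, RCD theory and metric currents respectively.
\end{itemize}
\end{remarks}

The general statements involve two invariants. The first is the volume growth entropy $h(g)=\limsup_{R\to\infty}\frac1R\log\vol B(x,R)$, with balls taken in the universal cover $(\til M,\til g)$. The second, for negatively curved $g_o$, is
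$$u(g_o)=\inf_{y,\,\mu}\ \sqrt n\left(\frac{\det\int\Hess_yB_v\,d\mu(v)}{\sqrt{\det\int v\otimes v\,d\mu(v)}}\right)^{1/n}.$$
Here $y\in\til N$, $B_v$ is the Busemann function of the ray with initial vector $v$, and $\mu$ runs over the probability measures on the unit sphere $S_y\til N$ for which the denominator is nonzero. We also set $\kappa(g)=\abs{\min K_g}^{1/2}$ and $\rho(g_o)=(\min K_{g_o}/\max K_{g_o})^{1/2}$. If $M$ maps to $N$ with nonzero degree, then $h(g)>0$ (we reprove this below), and so $\min K_g<0$.

\begin{theorem}[Smooth Entropy-Volume Rigidity]\label{thm:ent}
Let $(M,g)$ and $(N,g_o)$ be closed Riemannian manifolds of dimension $n\geq4$ with $K_{g_o}<0$, and let $f:M\to N$ be continuous of nonzero degree. Put $\delta=\min\{1,\kappa(g)\injrad(g)\}$. If
$$h(g)^n\vol_g(M)\leq\abs{\deg f}u(g_o)^n\vol_{g_o}(N)+\left(\frac{h(g)}{\kappa(g)}\right)^nC(n,\rho(g_o),\delta),$$
then $f$ is homotopic to a smooth covering map with $\abs{\deg f}$ sheets.
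\end{theorem}

Both theorems hold because critical points cost volume. For a $C^1$ map $F:M\to N$, let $T_r(F)$ be the union of the open $r$-balls centered at its critical points. The following is the most general result of \cite{Con}.

\begin{theorem}\label{thm:crit}
Let $(M,g)$ and $(N,g_o)$ be closed Riemannian manifolds of dimension $n\geq4$ with $K_{g_o}<0$, and put $r=r\big(n,\rho(g_o),\min\{1,\kappa(g)\injrad(\til g)\}\big)$. Every continuous $f:M\to N$ of nonzero degree is homotopic to a $C^1$ map $F$ with
$$h(g)^n\vol_g(M)\geq\abs{\deg f}u(g_o)^n\vol_{g_o}(N)+\tfrac12h(g)^n\vol_g\big(T_{r/\kappa(g)}(F)\big).$$
\end{theorem}

We keep Connell's plan, which is to show that the Jacobian of a natural map stays small near its critical points and then to integrate. The differential of such a map has the form $sA^{-1}H$, and he estimates the gradient of $\det H/\det A$. Differentiating $H$ leads him to integrate Hessians of distance functions across the cut locus. Differentiating $A$ leads to third derivatives of Busemann functions, hence to a Ricci flow smoothing of $g_o$, and hence to the simplicial volume. Two changes remove all of these steps.

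First, the natural map only needs a function which is $1$-Lipschitz and within a bounded amount of the distance. One sup-convolution produces such a function with bounded Hessian, at no cost in the sharp Jacobian bound. This kind of regularization is due to Lasry and Lions \cite{LL}, and Bernard \cite{Ber} used it to make subsolutions of Hamilton--Jacobi equations $C^{1,1}$. Azagra and Ferrera \cite{AF} quantified it under two-sided curvature bounds. We prove the version we need, in which there is no upper curvature bound.

Second, we never differentiate $A$. The least singular value $\sigma_1$ of $H$ vanishes at critical points and bounds the Jacobian, and $\sigma_1^3$ turns out to be uniformly Lipschitz. A similar differential inequality, for the top eigenvalue of the tensor $Q$ below, is used in \cite[Section 2]{BBCG} to bound the differential of the natural map.

Section \ref{sec:prelim} constructs the maps and reduces the three theorems to one Jacobian estimate. Section \ref{sec:hess} regularizes the distance function, and Section \ref{sec:syn} proves the estimate. No result of \cite{Con} is used.

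\section{Preliminaries}\label{sec:prelim}

Theorems \ref{thm:ent} and \ref{thm:crit} are invariant under scaling either metric. We therefore assume throughout that
$$n\geq4,\qquad K_g\geq-1,\qquad-\rho^2\leq K_{g_o}\leq-1,\qquad0<\delta\leq\min\{1,\injrad(\til g)\}.$$
We write $h=h(g)$, $u=u(g_o)$ and $d_p=d(p,\cdot)$. Norms of linear maps are operator norms, and $a\otimes e$ is the map $\inner{e,\cdot}a$.

Busemann functions on $\til N$ are $C^2$ with unit gradient, and by comparison (see \cite{HIH}) they satisfy
\begin{equation}\label{eq:bus}
I-\nabla B\otimes\nabla B\ \leq\ \Hess B\ \leq\ \rho\,(I-\nabla B\otimes\nabla B).
\end{equation}
We also have the familiar bounds
\begin{equation}\label{eq:hu}
h\leq n-1\leq u\leq(n-1)\rho.
\end{equation}
The first is Bishop's inequality. The last follows from \eqref{eq:bus} on taking $\mu$ uniform. The middle one follows from \eqref{eq:bus} and the matrix inequality of \cite[Appendix B]{BCG95}: if $n\geq3$ and $Q$ is positive definite of trace one, then $\sqrt{\det Q}\leq\big(\frac{\sqrt n}{n-1}\big)^n\det(I-Q)$.

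Fix base points $o\in\til M$ and $O\in\til N$. The following function, constructed in Section \ref{sec:hess}, will take the place of $d_o$.

\begin{prop}\label{prop:D}
There is a $C^1$ function $D:\til M\to\mathbb R$ such that $\abs{D-d_o}\leq1$, $\abs{\nabla D}\leq1$, and $\nabla D$ is $\frac{200}{\delta}$-Lipschitz in a parallel frame along any unit speed geodesic.
\end{prop}

We now run the barycenter construction of \cite{BCG95} with $D$. As in \cite{So1}, we sum over the group instead of integrating over $\til M$. Let $b$ be the average of the functions $B_v$ over $v\in S_O\til N$, normalized by $B_v(O)=0$. It is $C^2$ and $1$-Lipschitz. Its Hessian is positive definite by \eqref{eq:bus}, since $\nabla B_v(y)$ lies on a given line for only two values of $v$. By symmetry $\nabla b(O)=0$, so $b$ is nonnegative and proper.

Let $\Gamma=\pi_1(M)$ act on $\til N$ through $f_*$. For $s>h$ set
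$$\Phi(x,y)=\sum_{\gamma\in\Gamma}e^{-sD(\gamma^{-1}x)}\,b(\gamma^{-1}y),\qquad x\in\til M,\ y\in\til N.$$
The orbit $\Gamma o$ has exponential growth rate $h$, and $d(O,\gamma O)$ grows at most linearly in $d(o,\gamma o)$. Hence the series converges locally uniformly, as do the series for $\nabla_y\Phi$ and for its first derivatives in $x$ and $y$. The function $\Phi(x,\cdot)$ is proper with positive definite Hessian, so it has a unique critical point $\til F_s(x)$. By the implicit function theorem $\til F_s$ is $C^1$. Since $\Phi(\gamma x,\gamma y)=\Phi(x,y)$, it is equivariant and descends to a map $F_s:M\to N$. The geodesic homotopy from $\til F_s$ to the lift of $f$ is also equivariant, so $F_s$ is homotopic to $f$.

Everything rests on the next estimate, which is proved in Section \ref{sec:syn}.

\begin{theorem}\label{thm:key}
For $h<s\leq n$ and every $r>0$,
\begin{enumerate}
\item $\abs{\Jac F_s}\leq(s/u)^n$ on $M$;
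\item $\abs{\Jac F_s}\leq2^{n-1}s^n\,(200\,n\rho\,r/\delta)^{1/3}$ on $T_r(F_s)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
For $r=r(n,\rho,\delta)$ the bound in (2) equals $\frac14\big(\frac s{n\rho}\big)^n$, which is at most $\frac14(s/u)^n$. Write $V=\vol_g(M)$, $V_s=\vol_g(T_r(F_s))$ and $W=\abs{\deg f}u^n\vol_{g_o}(N)$. Then
$$W\leq u^n\int_M\abs{\Jac F_s}\leq s^n\left(V-\tfrac34V_s\right).$$
Letting $s\to h$ gives $W\leq h^nV$, and in particular $h>0$. Let $m>0$ be the least volume of an $r$-ball in $M$, and fix $s$ so close to $h$ that $(s^n-h^n)V\leq\frac14h^nm$. We claim that
\begin{equation}\label{eq:main}
W\leq h^n\left(V-\tfrac12V_s\right).
\end{equation}
If $F_s$ has no critical point, then $V_s=0$ and this has just been shown. Otherwise $V_s\geq m$, and $W\leq h^nV+\frac14h^nm-\frac34h^nV_s$ gives the claim. When $g$ is scaled so that $\kappa(g)=1$, \eqref{eq:main} is the assertion for $F=F_s$.
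\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ent}]
Scale so that $\kappa(g)=1$. Since $\injrad(g)\leq\injrad(\til g)$, we may use \eqref{eq:main} with $\delta=\min\{1,\injrad(g)\}$. Let $r$ and $C$ be as in \eqref{eq:const}. By Lemma \ref{lem:convex} below, every $r$-ball in $M$ has volume at least $4C$. A critical point of $F_s$ would thus force $h^nV\geq W+2h^nC$, contrary to the hypothesis. So $F_s$ is a $C^1$ local diffeomorphism. Any smooth map sufficiently $C^1$-close to $F_s$ is a local diffeomorphism homotopic to $f$. As $M$ is closed, it is a covering, and it has $\abs{\deg f}$ sheets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Again every $r$-ball has volume at least $4C$. In particular $V>C$, so the hypothesis implies $\deg f\neq0$. Dividing \eqref{eq:main} by $h^n$ and using $h\leq u$ gives $V\geq\abs{\deg f}\vol_{g_o}(N)+\frac12V_s$. Hence $V_s\leq2C$, so $F_s$ has no critical point, and we conclude as before.
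\end{proof}

\begin{remark}\label{rem:orient}
The degree enters only through the bound $\int_M\abs{\Jac F_s}\geq\abs{\deg f}\vol_{g_o}(N)$ and the count of sheets. The proofs therefore apply equally to orientation true maps of nonorientable manifolds, with the twisted degree.
\end{remark}

\section{Hessian Estimates}\label{sec:hess}

We first check that small balls are uniformly convex, although the curvature has no upper bound. Estimates of this type are known; see Brocks \cite{Bro}. The device of prolonging a geodesic to get two-sided bounds appears in \cite{AC}.

\begin{lemma}\label{lem:convex}
Let $X$ be a complete $n$-manifold with $K\geq-1$ and injectivity radius at least $\delta$, where $0<\delta\leq1$. For all $w\in X$ and $r\leq\delta/24$,
$$I\leq\Hess d_w^2\leq4I\ \text{ on }B(w,r),\qquad\text{and}\qquad\vol B(w,r)\geq\omega_n(r/2)^n.$$
\end{lemma}

\begin{proof}
Let $c$ be a unit speed geodesic with $c(0)=w$, and let $0<\ell\leq\delta/24$. Hessian comparison gives $\Hess d_w^2\leq2\ell\coth\ell\leq4$ at $c(\ell)$.

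For the lower bound put $p=c(-\delta/3)$ and $q=c(2\delta/3)$. Along $c([0,\ell])$ the functions $d_p$ and $d_q$ are smooth, with Hessians at most $\coth(\delta/3)\leq k:=4/\delta$. Their sum attains its minimum there, so $\Hess d_p\geq-\Hess d_q$. Thus $U=\Hess d_p$ satisfies $\norm U\leq k$ on $c([0,\ell])$.

Given a unit vector $e\perp c'(\ell)$, let $J$ be the Jacobi field with $J(0)=0$ and $J(\ell)=e$, and put $Z=J'-UJ$. The Jacobi equation $J''+RJ=0$ and the Riccati equation $U'+U^2+R=0$ give $Z'=-UZ$, and so $\inner{Z,J}'=\abs Z^2$. Moreover $(e^{-k\tau}\abs{J(\tau)})'\leq\abs{Z(\tau)}$, so $\int_0^\ell\abs Z\geq e^{-k\ell}$. By Cauchy--Schwarz,
$$\Hess d_w(e,e)=\inner{J',J}(\ell)=\inner{Ue,e}+\int_0^\ell\abs Z^2\geq-k+\frac{e^{-2k\ell}}{\ell}\geq\frac1\ell-\frac{12}\delta.$$
Hence $\Hess d_w^2(e,e)\geq2-24\ell/\delta\geq1$, while the radial eigenvalue of $\Hess d_w^2$ is $2$.

Finally, the volume density in normal coordinates at $w$ has radial logarithmic derivative $\Delta d_w-(n-1)/\ell\geq-12(n-1)/\delta$. It is therefore at least $e^{-(n-1)/2}\geq2^{-n}$ on $B(w,r)$.
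\end{proof}

We will use the standard fact that a function which is both semiconvex and semiconcave is $C^{1,1}$, in the following form (see \cite[Corollary 3.3.8]{CS}, and \cite[Sections 5--6]{AF} for manifolds). \emph{Suppose that a continuous function is touched at each point, from above and from below, by smooth local functions whose Hessians at that point have norm at most $\Lambda$. Then it is $C^1$, and its gradient is $\Lambda$-Lipschitz in a parallel frame along unit speed geodesics.}

\begin{proof}[Proof of Proposition \ref{prop:D}]
The function $\varphi=\log\cosh d_o$ is $1$-Lipschitz, and $d_o-\log2\leq\varphi\leq d_o$. Hessian comparison gives $\Hess\cosh d_o\leq\cosh d_o$ everywhere in the support sense. Hence $\varphi(c(\tau))-\tau^2/2$ is concave for every unit speed geodesic $c$. Put $t=\delta/100$ and
$$D(x)=\max_{y\in\til M}\left(\varphi(y)-\frac{d(x,y)^2}{2t}\right).$$
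Then $D$ is continuous and $\varphi\leq D\leq\varphi+t/2$, so $\abs{D-d_o}\leq1$.

Fix $x$ and a maximizer $y$. The distance $\ell=d(x,y)$ is at most $t$, since otherwise moving $y$ towards $x$ would increase the expression. Prolong the geodesic from $y$ through $x$ to the point $w$ for which $x$ is the midpoint. We claim that $y$ also maximizes
$$\psi=\varphi-\frac{d_w^2}{4t}.$$
Let $z$ be a maximizer of $\psi$. As before $d(w,z)\leq2t$, and also $d(w,y)\leq2t$. The minimizing geodesic from $y$ to $z$ therefore stays within $4t<\delta/24$ of $w$. By Lemma \ref{lem:convex}, and since $\frac1{4t}\geq1$, the function $\psi$ is concave along this geodesic. Now $d_w^2/4t$ and $d_x^2/2t$ have the same gradient at $y$. So the initial one-sided derivative of $\psi$ equals that of $\varphi-d_x^2/2t$, which is nonpositive by the choice of $y$. Thus $\psi(z)\leq\psi(y)$, proving the claim.

For any $x'$ and $y'$, the claim and the triangle inequality give
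$$\varphi(y')\leq\psi(y)+\frac{d(w,y')^2}{4t}\leq\psi(y)+\frac{d(w,x')^2}{2t}+\frac{d(x',y')^2}{2t}.$$
Together with the definition of $D$, this shows that
$$\varphi(y)-\frac{d_y^2}{2t}\ \leq\ D\ \leq\ \psi(y)+\frac{d_w^2}{2t}\qquad\text{on }\til M.$$
At $x$ both bounds equal $\varphi(y)-\ell^2/2t$. Their gradients there have length $\ell/t\leq1$, and by Lemma \ref{lem:convex} their Hessians have norm at most $2/t=200/\delta$. As $x$ was arbitrary, the proposition follows.
\end{proof}

\section{Synthesis of the estimates}\label{sec:syn}

Fix $s\in(h,n]$ and write $F=\til F_s$. For $x\in\til M$, let $\E$ denote the average over pairs $(\gamma,v)\in\Gamma\times S_O\til N$, where $v$ is uniform and $\gamma$ has probability $p_\gamma(x)$ proportional to $e^{-sD(\gamma^{-1}x)}$. Consider the vectors
$$\xi=\nabla(D\circ\gamma^{-1})(x),\qquad\zeta=\nabla(B_v\circ\gamma^{-1})(F(x)),$$
which satisfy $\abs\xi\leq1$ and $\abs\zeta=1$, and the linear maps
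$$A=\E\Hess_{F(x)}(B_v\circ\gamma^{-1}),\quad H=\E\,\zeta\otimes\xi,\quad P=\E\,\xi\otimes\xi,\quad Q=\E\,\zeta\otimes\zeta.$$
Then $\tr P\leq1$ and $\tr Q=1$. The map $A$ is positive definite, and $A\geq I-Q$ by \eqref{eq:bus}. Differentiating the identity $\nabla_y\Phi(x,F(x))=0$ gives
\begin{equation}\label{eq:dF}
dF=sA^{-1}H,
\end{equation}
and Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
\inner{Ha,e}^2\leq\inner{Pa,a}\inner{Qe,e}\qquad\text{for all }a\in T_x\til M,\ e\in T_{F(x)}\til N.
\end{equation}
Let $\sigma_1\leq\dots\leq\sigma_n\leq1$ be the singular values of $H$. Connell observed that a small eigenvalue of $A$ forces $n-1$ of them to be small \cite[Section 4]{Con}. We need this in the following form.

\begin{lemma}\label{lem:sigma}
At every point, $\sigma_1^2\norm{dF}\leq s$ and $\abs{\Jac F}\leq2^{n-1}s^n\sigma_1$.
\end{lemma}

\begin{proof}
Let $q_1\leq\dots\leq q_n$ be the eigenvalues of $Q$. Since $P\leq I$, \eqref{eq:CS} gives $HH^*\leq Q$, and so $\sigma_i^2\leq q_i$. The least eigenvalue of $A$ is thus at least $1-q_n\geq q_{n-1}\geq\sigma_{n-1}^2$. With \eqref{eq:dF}, this proves the first inequality.

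The other eigenvalues of $A$ are at least $1-q_{n-1}\geq\frac12$, so $\det A\geq2^{1-n}\sigma_{n-1}^2$. Because $n\geq4$,
$$\abs{\det H}\leq\sigma_1\sigma_{n-2}\sigma_{n-1}\leq\sigma_1\sigma_{n-1}^2\leq2^{n-1}\sigma_1\det A,$$
which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Part (1) is the computation of \cite{BCG95}. By \eqref{eq:CS}, the map $(Q+\epsilon I)^{-1/2}H(P+\epsilon I)^{-1/2}$ has norm at most one for every $\epsilon>0$. Hence
$$(\det H)^2\leq\det P\det Q\leq n^{-n}\det Q.$$
The definition of $u$, with $\mu$ the distribution of $-\zeta$, gives $u^n\sqrt{\det Q}\leq n^{n/2}\det A$. So $\abs{\Jac F}=s^n\abs{\det H}/\det A\leq(s/u)^n$.

For (2), let $c$ be a unit speed geodesic starting at a critical point of $F$, and use parallel frames along $c$ and $F\circ c$. Along $c$, the three ingredients of $H$ satisfy
$$\abs{p_\gamma'}\leq2s\,p_\gamma,\qquad\abs{\xi'}\leq200/\delta\ \text{ a.e.},\qquad\abs{\zeta'}\leq\rho\norm{dF},$$
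the first two by Proposition \ref{prop:D} and the third by \eqref{eq:bus}. On a compact interval the terms of the series defining $H$ therefore have summable Lipschitz constants. So $H$ and $\sigma_1$ are locally Lipschitz, and almost everywhere
$$\abs{\sigma_1'}\leq\norm{H'}\leq2s+200/\delta+\rho\norm{dF}.$$
Multiply by $3\sigma_1^2$. The first inequality of Lemma \ref{lem:sigma} absorbs $\norm{dF}$, leaving
$$\abs{(\sigma_1^3)'}\leq3\,(2s+200/\delta+\rho s)\leq200\,n\rho/\delta.$$
By \eqref{eq:dF}, $\sigma_1$ vanishes at $c(0)$. Hence $\sigma_1\leq(200\,n\rho\,r/\delta)^{1/3}$ within distance $r$ of any critical point, and the second inequality of Lemma \ref{lem:sigma} gives (2).
\end{proof}

\end{document}
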